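\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\title{Determinantal measures and random partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{question}[thm]{Question}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{abstract}
Lyons asked whether Hermitian determinantal kernels that sum to the identity always describe the blocks of one random partition. We show that this fails for $J$-Hermitian kernels, already for three kernels on six points, any two of which can be coupled disjointly. Lyons's question itself is not settled here. For Hermitian kernels we prove that obstructions of the kind found in our example never occur, and that the partition exists whenever at most three points lie in the supports of three or more of the kernels.
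\end{abstract}

\maketitle

\section{Introduction}

A \emph{determinantal measure} on a finite set $E$ is the law $\PP^K$ of a random subset $A\subseteq E$ whose inclusion probabilities are the principal minors of a matrix $K$, called a \emph{kernel}:
\[
\PP^K(S\subseteq A)=\det K_S \qquad\text{for all } S\subseteq E.
\]
A Hermitian matrix $K$ is a kernel exactly when $0\le K\le I$; see Lyons \cite{Lyons} and Soshnikov \cite{Soshnikov}. For any kernel, the complement $E\setminus A$ has kernel $I-K$. Thus two kernels with sum $I$ always describe the two blocks of a random partition of $E$.

More generally, call kernels $K_1,\dots,K_k$ with sum $I$ \emph{partitionable} if there is a random ordered partition $E=A_1\sqcup\dots\sqcup A_k$, with empty blocks allowed, in which each $A_i$ has law $\PP^{K_i}$. Lyons posed the following problem, phrased in terms of couplings of $\PP^{K_1}$ and $\PP^{K_2}$ whose union has law $\PP^{K_1+K_2}$.

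\begin{question}[{\cite[\S10]{Lyons}, \cite{LyonsICM}}]
\label{lyons-question}
Are three Hermitian kernels with sum $I$ always partitionable?
\end{question}

He reported numerical evidence for a positive answer. There are also two structural reasons to expect one. First, $K\le K'$ implies that $\PP^{K'}$ stochastically dominates $\PP^K$, by work of Lyons \cite{Lyons} and of Borcea, Br\"and\'en and Liggett \cite{BBL}. Hence any \emph{two} of the measures have a disjoint coupling. Second, multilinearity of the determinant gives a \emph{signed} measure on partitions having all of the required marginals; see Section~\ref{signed-section}.

We ask whether the partition exists for a second standard class of kernels. Fix a decomposition $E=Y\sqcup Z$, and let $J$ be the diagonal matrix with entries $+1$ on $Y$ and $-1$ on $Z$. A matrix $K$ is \emph{$J$-Hermitian} if $K^*=JKJ$, so that Hermitian matrices are the case $Z=\varnothing$. Such kernels arise in the asymptotic representation theory of symmetric groups \cite{BOO}, and were characterized by Lytvynov \cite{Lytvynov}. We have not seen this extension of Question~\ref{lyons-question} stated before. Our main result answers it negatively, with an example in which both structural reasons above remain valid.

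\begin{thm}
\label{main-theorem}
There are $J$-Hermitian kernels $K_1,K_2,K_3$ on six points, with rational entries and with sum $I$, such that
\begin{itemize}
\item[(i)] any two of $\PP^{K_1},\PP^{K_2},\PP^{K_3}$ have a disjoint coupling, but
\item[(ii)] in every coupling of all three, the sets fail to partition $E$ with probability at least $\frac{3}{98}$.
\end{itemize}
\end{thm}

\begin{example}
\label{main-example}
Here are the kernels. Let $Y$ and $Z$ be two copies of $\Z/3\Z$, and set
\[
\Pi=\frac13\begin{bmatrix}2&-1&-1\\-1&2&-1\\-1&-1&2\end{bmatrix},
\qquad
R=\frac1{21}\begin{bmatrix}13&-2&-11\\-11&13&-2\\-2&-11&13\end{bmatrix}.
\]
Thus $21R(y,z)$ equals $13,-11,-2$ according as $y-z$ equals $0,1,2$. Then
\[
K_1=\frac12\begin{bmatrix}\Pi&R\\-R^T&\Pi\end{bmatrix},\qquad
K_2=\frac12\begin{bmatrix}\Pi&-R\\R^T&\Pi\end{bmatrix},\qquad
K_3=\begin{bmatrix}I-\Pi&0\\0&I-\Pi\end{bmatrix}.
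\]
\end{example}

The example can be restated in terms of orthogonal projections. It then shows that Question~\ref{lyons-question} has no positive analogue for multiple covers. Families of projections summing to a scalar are the tight frames of subspaces of Casazza and Kutyniok \cite{CK}.

\begin{cor}
\label{cover-cor}
For $2\le m\le k-2$, there are orthogonal projections $P_1,\dots,P_k$ of $\R^6$ with sum $mI$, such that no coupling of $\PP^{P_1},\dots,\PP^{P_k}$ almost surely covers every point exactly $m$ times. When $(m,k)=(2,4)$, all four projections can be taken to have rank $3$.
\end{cor}

The excluded values $m=1$ and $m=k-1$ are exchanged by complementation, and are the setting of Lyons's question. To see what our method can say about them, call a function $F$ on ordered partitions \emph{additive} if
\[
F(A_1,\dots,A_k)=f_1(A_1)+\dots+f_k(A_k)
\]
for some real functions $f_i$ on $2^E$. Define its \emph{mean} by
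\begin{equation}
\label{mean}
\overline F:=\sum_{i=1}^k\EE^{K_i}[f_i].
\end{equation}
An \emph{obstruction} is an additive function with $F\ge0$ and $\overline F<0$. Kernels with sum $I$ are partitionable if and only if they have no obstruction (Lemma~\ref{duality-lemma}). The obstruction that proves Theorem~\ref{main-theorem} takes only two values. Our second result shows that a Hermitian counterexample would have to be more complicated.

\begin{thm}
\label{hermitian-theorem}
Let $K_1,\dots,K_k$ be Hermitian kernels on $E$ with sum $I$.
\begin{itemize}
\item[(i)] Every obstruction takes at least three distinct values.
\item[(ii)] If at most three points $x$ of $E$ have $K_i(x,x)>0$ for three or more indices $i$, then the kernels are partitionable.
\end{itemize}
\end{thm}

These results fall short of deciding Question~\ref{lyons-question}.

Section~\ref{background-section} recalls the facts about kernels that we need. Section~\ref{main-section} proves Theorem~\ref{main-theorem} and Corollary~\ref{cover-cor}. Section~\ref{hermitian-section} proves Theorem~\ref{hermitian-theorem}, deducing part (i) from a positivity property of the signed measure, Proposition~\ref{variance-prop}. Section~\ref{questions-section} lists some questions.

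\section{Background}
\label{background-section}

\subsection{Kernels and the particle--hole involution}
Inclusion--exclusion and multilinearity of the determinant show that, for any kernel $K$,
\begin{equation}
\label{row-formula}
\PP^K(A=S)=\det M,\quad\text{where } M \text{ has the rows of } K \text{ on } S \text{ and the rows of } I-K \text{ off } S.
\end{equation}
Conversely, a matrix $K$ is a kernel whenever all of these determinants are nonnegative. We use two standard consequences; compare \cite[Appendix]{BOO}.

\begin{lemma}
\label{kernel-lemma}
\begin{itemize}
\item[(i)] If a matrix $L$ has nonnegative principal minors, then $K=L(I+L)^{-1}$ is a kernel, and $\PP^K(A=S)=\det L_S/\det(I+L)$.
\item[(ii)] If $A$ has kernel $K$, then the symmetric difference $A\triangle Z$ has the kernel $\widehat K$ obtained by replacing the rows of $K$ indexed by $Z$ with those of $I-K$.
\end{itemize}
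\end{lemma}

\begin{proof}
In (i), one has $I-K=(I+L)^{-1}$, so $M(I+L)$ has the rows of $L$ on $S$ and the rows of $I$ off $S$. In (ii), the pairs $(K,S)$ and $(\widehat K,S\triangle Z)$ give the same matrix $M$.
\end{proof}

\subsection{A signed measure}
\label{signed-section}
Let $K_1,\dots,K_k$ be kernels with sum $I$. For an ordered partition $\pi=(A_1,\dots,A_k)$, let $M_\pi$ be the matrix having the rows of $K_i$ on $A_i$, and put
\[
\mu(\pi):=\re\det M_\pi .
\]
Sum $\det M_\pi$ over all $\pi$ with $S\subseteq A_i$. By multilinearity, each row outside $S$ becomes a row of $\sum_jK_j=I$, so the sum is $\det (K_i)_S$. Hence $\mu$ is a signed measure of total mass $1$ whose $i$th marginal is $\PP^{K_i}$. In particular,
\begin{equation}
\label{mean-as-integral}
\overline F=\sum_\pi F(\pi)\mu(\pi)
\end{equation}
for every additive $F$, and so \eqref{mean} does not depend on the choice of the $f_i$.

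\begin{lemma}
\label{duality-lemma}
Kernels with sum $I$ are partitionable if and only if they have no obstruction.
\end{lemma}

\begin{proof}
They are partitionable when the vector $(\PP^{K_1},\dots,\PP^{K_k})$ lies in the convex hull of the tuples of point masses $(\delta_{A_1},\dots,\delta_{A_k})$ coming from partitions. Otherwise, some affine function is nonnegative on this hull and negative at that vector. Absorbing its constant term into $f_1$ gives an obstruction. The converse follows by taking expectations.
\end{proof}

\subsection{Dilations and exterior algebra}
\label{dilation-section}
Now suppose that the $K_i$ are Hermitian. We recall Naimark's dilation. Let $H_i$ be the range of $K_i$. The map $v\mapsto(K_1^{1/2}v,\dots,K_k^{1/2}v)$ is an isometry from $\C^E$ into the external orthogonal sum $\bigoplus_iH_i$. Extend the image of the standard basis to an orthonormal basis indexed by a set $E'\supseteq E$. Then $\C^{E'}=\bigoplus_iH_i$, and the projection $P_i$ onto $H_i$ has $\rk P_i=\rk K_i$ and $(P_i)_E=K_i$. By multilinearity, restricting partitions from $E'$ to $E$ pushes the signed measure of the $P_i$ forward to that of the $K_i$. Additive functions pull back to additive functions with the same values and the same mean.

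We may therefore assume, when convenient, that $\C^E=H_1\oplus\dots\oplus H_k$ orthogonally and that $K_i$ is the projection onto $H_i$. Put $r_i=\dim H_i$. Choose a unitary matrix $U$ of determinant $1$ whose columns list bases of $H_1,\dots,H_k$ in turn, and let $\psi_i\in\bigwedge^{r_i}H_i$ be the wedge of the $i$th group of columns. As in \cite{Lyons}, the coordinates of $\psi_i$ in the standard basis $\{e_S\}$ satisfy $|\psi_i(S)|^2=\PP^{K_i}(A=S)$. Define a multilinear form $\tau$ by
\[
\phi_1\wedge\dots\wedge\phi_k=\tau(\phi_1,\dots,\phi_k)\,e_E\qquad\text{for }\phi_i\in\textstyle\bigwedge^{r_i}\C^E.
\]

One has $M_\pi=U_\pi U^*$, where $U_\pi$ keeps the entries of $U$ lying in a row from $A_i$ and a column from the $i$th group, for some $i$, and is zero elsewhere. Thus $\det M_\pi=\det U_\pi$. This vanishes unless $|A_i|=r_i$ for all $i$, in which case it equals $\tau(e_{A_1},\dots,e_{A_k})\prod_i\psi_i(A_i)$. Letting functions $f_i\colon2^E\to\C$ act by multiplying coordinates, we obtain
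\begin{equation}
\label{wedge-formula}
\sum_\pi f_1(A_1)\cdots f_k(A_k)\det M_\pi=\tau(f_1\psi_1,\dots,f_k\psi_k).
\end{equation}

\section{Proof of Theorem~\ref{main-theorem}}
\label{main-section}

The matrices in Example~\ref{main-example} are visibly $J$-Hermitian and have sum $I$. The obstruction will come from subadditivity of least residues, in the manner of Gomory's cyclic group inequalities \cite{Gomory}.

\begin{proof}[Proof of Theorem~\ref{main-theorem}]
There are three steps: we compute the three measures, couple them in pairs, and then exhibit the obstruction.

\vskip.1in
\noindent
{\sf Step 1.}\\
The matrix $\Pi$ is the projection onto the vectors with coordinate sum zero. The circulant matrix $R$ has zero row and column sums, so $\Pi R=R\Pi=R$. Also $RR^T=R^TR=\Pi$, because
\[
13^2+11^2+2^2=\tfrac23\cdot21^2
\qquad\text{and}\qquad
-143+22-26=-\tfrac13\cdot21^2 .
\]
Put
\[
N=\begin{bmatrix}\Pi&0\\0&\Pi\end{bmatrix},\qquad
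L=\begin{bmatrix}0&R\\-R^T&0\end{bmatrix}.
\]
Then $NL=L$ and $L^2=-N$. Hence $K_1=\frac12(N+L)$ satisfies $K_1(I+L)=L$. Moreover $\det(I+L)=\det(I+RR^T)=4$.

The minor $\det L_S$ vanishes unless $|S\cap Y|=|S\cap Z|$. In that case it is the square of the minor of $R$ with rows $S\cap Y$ and columns $S\cap Z$. So $K_1$ is a kernel by Lemma~\ref{kernel-lemma}(i).

The matrix $R$ has rank $2$, and its left and right null spaces are spanned by $(1,1,1)$. Its nine cofactors are therefore equal. By the Cauchy--Binet formula, their squares add up to the sum of the principal $2\times2$ minors of $\Pi$, which is $1$. Thus $\PP^{K_1}$ is given by the following table, in which $y\in Y$ and $z\in Z$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}\hline
sets $S$ & number of sets & total probability, shared equally\\ \hline\hline
$\varnothing$ & $1$ & $147/588$\\ \hline
$\{y,z\}$ with $y-z=0$ & $3$ & $169/588$\\ \hline
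$\{y,z\}$ with $y-z=1$ & $3$ & $121/588$\\ \hline
$\{y,z\}$ with $y-z=2$ & $3$ & $4/588$\\ \hline
$E\setminus\{y,z\}$ & $9$ & $147/588$\\ \hline
\end{tabular}
\end{center}
Since $K_2=K_1^T$, one has $\PP^{K_2}=\PP^{K_1}$. All entries of $I-\Pi$ equal $\frac13$, so $\PP^{K_3}$ is uniform on the nine sets $\{y,z\}$.

\vskip.1in
\noindent
{\sf Step 2.}\\
Let $A_1$ have law $\PP^{K_1}$. Choose sets $A_2$ and $A_3$, each disjoint from $A_1$, as follows.
\begin{itemize}
\item If $A_1=\varnothing$, let $A_2$ be uniform among the sets $E\setminus\{y,z\}$, and let $A_3$ be uniform among the sets $\{y,z\}$.
\item If $A_1=E\setminus\{y,z\}$, let $A_2=\varnothing$ and $A_3=\{y,z\}$.
\item If $A_1=\{y,z\}$, let $A_2=\{y+1,z+1\}$, and let $A_3$ be uniform among
\[
\{y+1,z+1\},\qquad\{y+2,z+1\},\qquad\{y+1,z+2\}.
\]
\end{itemize}
The table shows that $A_2$ has law $\PP^{K_2}$. Conditioned on any one of the three cases, $A_3$ is uniform. In the last case this holds because the difference of its two elements is uniform, and its law is invariant under adding $1$ to both elements. So $\PP^{K_1}$ has disjoint couplings with $\PP^{K_2}$ and with $\PP^{K_3}$. As $\PP^{K_2}=\PP^{K_1}$, this proves (i).

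\vskip.1in
\noindent
{\sf Step 3.}\\
For $S\subseteq E$ define
\[
\sigma(S):=\sum_{y\in S\cap Y}y-\sum_{z\in S\cap Z}z\quad\in\Z/3\Z .
\]
Write $[u]\in\{0,1,2\}$ for the least nonnegative residue of $u$, and put
\begin{equation}
\label{the-obstruction}
F(A_1,A_2,A_3):=[\sigma(A_1)]+[\sigma(A_2)]-[-\sigma(A_3)].
\end{equation}
Clearly $F\ge-2$ on all triples of sets. If the sets partition $E$, then $\sigma(A_1)+\sigma(A_2)+\sigma(A_3)=\sigma(E)=0$. In that case $F$ has the form $[u]+[v]-[u+v]$, which is $0$ or $3$.

By the table, under $\PP^{K_1}$ the statistic $\sigma$ takes the values $1$ and $2$ with probabilities $\frac{121+49}{588}$ and $\frac{4+49}{588}$. So $[\sigma]$ has expectation
\[
\frac{170+2\cdot53}{588}=\frac{23}{49}.
\]
Under $\PP^{K_3}$ the statistic $\sigma$ is uniform, so $[-\sigma]$ has expectation $1$. If a coupling fails to be a partition with probability $p$, then
\[
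-2p\ \le\ \EE[F]=\frac{23}{49}+\frac{23}{49}-1=-\frac3{49}.
\]
This proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cover-cor}]
Apply Lemma~\ref{kernel-lemma}(ii), and put $P_i=\widehat K_i$ for $i=1,2,3$. Explicitly,
\[
P_1,\,P_2=\frac12\begin{bmatrix}\Pi&\pm R\\\pm R^T&2I-\Pi\end{bmatrix},\qquad
P_3=\begin{bmatrix}I-\Pi&0\\0&\Pi\end{bmatrix}.
\]
These matrices are symmetric of trace $3$, and the identities of {\sf Step 1} show that they are idempotent. Let $P_4$ be the coordinate projection onto $\R^Y$, whose measure is the point mass at $Y$. Then $P_1+P_2+P_3+P_4=2I$.

Suppose random sets $B_i$ with laws $\PP^{P_i}$ covered every point exactly twice. Then $B_1,B_2,B_3$ would cover each point of $Y$ once and each point of $Z$ twice. The three sets $B_i\triangle Z$ would partition $E$ and have laws $\PP^{K_i}$, contradicting Theorem~\ref{main-theorem}. For general $(m,k)$, append $m-2$ copies of $I$ and $k-m-2$ copies of $0$.
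\end{proof}

\begin{remark}
The same inequality restricts how a positive answer to Question~\ref{lyons-question} could look. Consider the mutually orthogonal projections
\[
Q_1,\,Q_2=\frac12\begin{bmatrix}\Pi&\pm R\\\pm R^T&\Pi\end{bmatrix},\qquad Q_3=K_3 .
\]
Since $Q_3$ is block diagonal, one might try to choose $A_3$ independently of the number $|A_1\cap Y|$. No random partition with these marginals does so.

Indeed, for $i=1,2$ the set $\{y,z\}$ has $\PP^{Q_i}$-probability $\frac19-\frac14R(y,z)^2$. In such a partition, the events $|A_1\cap Y|=1$ and $|A_2\cap Y|=1$ coincide and have probability $\frac12$. Conditioned on this event, each of $\sigma(A_1),\sigma(A_2)$ equals $0,1,2$ with probabilities $\frac{27}{294},\frac{75}{294},\frac{192}{294}$. The left side of
\[
[2-\sigma(A_1)]+[2-\sigma(A_2)]\ \ge\ [1+\sigma(A_3)]
\]
then has conditional expectation $\frac{258}{294}<1$. Hence $A_3$ is not conditionally uniform.
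\end{remark}

\section{Evidence for the Hermitian case}
\label{hermitian-section}

Throughout this section, $K_1,\dots,K_k$ are Hermitian kernels with sum $I$.

\subsection{Additive functions have nonnegative variance}
The signed measure $\mu$ need not be nonnegative. However, the first two moments of an additive function cannot detect this.

\begin{prop}
\label{variance-prop}
Every additive function $F$ satisfies
\[
\sum_\pi F(\pi)^2\mu(\pi)\ \ge\ \overline F^{\,2}.
\]
\end{prop}

\begin{proof}
Work in the setting of Section~\ref{dilation-section}. By \eqref{mean-as-integral}, the inequality is unchanged when a constant is added to $F$. So we may assume that each $f_i$ has $\EE^{K_i}[f_i]=0$. Then $\phi_i:=f_i\psi_i$ is orthogonal to $\psi_i$, and $\|\phi_i\|^2=\EE^{K_i}[f_i^2]$. Expanding the square and using \eqref{wedge-formula} gives
\begin{equation}
\label{square-expansion}
\sum_\pi F(\pi)^2\mu(\pi)=\sum_i\|\phi_i\|^2+2\sum_{i<j}\re\tau_{ij},
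\end{equation}
where $\tau_{ij}$ is obtained from $\tau(\psi_1,\dots,\psi_k)$ by replacing $\psi_i,\psi_j$ with $\phi_i,\phi_j$.

The decomposition $\C^E=\bigoplus_lH_l$ gives the exterior algebra an orthogonal grading by $\Z^k$. For $j\ne i$, let $\phi_{ij}$ be the orthogonal projection of $\phi_i$ onto $\bigwedge^{r_i}(H_i\oplus H_j)$. Since $\phi_i\perp\psi_i$, it has no component in $\bigwedge^{r_i}H_i$. Thus every component of $\phi_{ij}$ has positive degree in $H_j$, and degree zero in $H_l$ for $l\ne i,j$. For fixed $i$, the vectors $\phi_{ij}$ are therefore sums of disjoint sets of components of $\phi_i$, and
\begin{equation}
\label{bessel}
\|\phi_i\|^2\ \ge\ \sum_{j\ne i}\|\phi_{ij}\|^2 .
\end{equation}

Wedging with $\psi_l$ kills every component of positive degree in $H_l$. Hence $\tau_{ij}$ is, up to sign, the coefficient of $\psi_i\wedge\psi_j$ in $\phi_{ij}\wedge\phi_{ji}$. In an orthonormal basis of $H_i\oplus H_j$, this coefficient is a signed sum in which each coordinate of $\phi_{ij}$ is multiplied by the complementary coordinate of $\phi_{ji}$. The Cauchy--Schwarz inequality gives $|\tau_{ij}|\le\|\phi_{ij}\|\,\|\phi_{ji}\|$. Together with \eqref{bessel}, this shows that \eqref{square-expansion} is at least
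\[
\sum_{i<j}\big(\|\phi_{ij}\|-\|\phi_{ji}\|\big)^2\ \ge\ 0.\qedhere
\]
\end{proof}

The passage from squares to two-valued functions is the one used by Gouveia, Parrilo and Thomas \cite{GPT} in their study of theta bodies.

\begin{proof}[Proof of Theorem~\ref{hermitian-theorem}(i)]
Suppose that an additive function $F$ takes its values in $\{a,b\}$, with $0\le a\le b$. Then $F^2=(a+b)F-ab$, so Proposition~\ref{variance-prop} gives $(\overline F-a)(\overline F-b)\le0$. Hence $\overline F\ge a\ge0$.
\end{proof}

\begin{example}
Suppose that families $\mathcal F_1,\dots,\mathcal F_k$ of subsets of $E$ are pairwise cross-intersecting: whenever $i\ne j$, every member of $\mathcal F_i$ meets every member of $\mathcal F_j$. Then $1-\sum_i\mathbf 1[A_i\in\mathcal F_i]$ takes only the values $0,1$ on partitions. It follows that
\[
\PP^{K_1}(\mathcal F_1)+\dots+\PP^{K_k}(\mathcal F_k)\le1 .
\]
Stochastic domination gives this bound for sums of two of the terms.
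\end{example}

The next consequence shows that no obstruction at all can be built from a statistic like the one in \eqref{the-obstruction}.

\begin{cor}
\label{mod-three-cor}
Let $k=3$. Give each $x\in E$ a label $\lambda(x)\in\Z/3\Z$, and put $\sigma(S)=\sum_{x\in S}\lambda(x)$. Then the laws of $\sigma$ under $\PP^{K_1},\PP^{K_2},\PP^{K_3}$ have a coupling $(u,v,w)$ with $u+v+w=\sigma(E)$.
\end{cor}

\begin{proof}
Push $\mu$ forward to a signed measure $\nu$ on the affine plane $\Omega=\{u+v+w=\sigma(E)\}$ over $\Z/3\Z$. The four parallel classes of lines in $\Omega$ are the level sets of $u$, $v$, $w$ and $u-v$. By Fourier expansion, a real function on $\Omega$ has the form $f_1(u)+f_2(v)+f_3(w)$ exactly when it has the same sum on each of the three lines $u-v=c$.

Let $m_c$ be the minimum of $\nu$ on the line $u-v=c$, and pick one point on each line where the minimum is attained. The indicator function of these three points pulls back to an additive function with values in $\{0,1\}$. Hence $m:=m_0+m_1+m_2\ge0$, by Theorem~\ref{hermitian-theorem}(i). Now $\nu-m_{u-v}+\frac m3$ is nonnegative. It has the same marginals as $\nu$, because every level set of $u$, $v$ or $w$ meets each line $u-v=c$ once.
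\end{proof}

\subsection{Few points of triple overlap}
Call a point $x$ \emph{crowded} if $K_i(x,x)>0$ for at least three indices $i$. We prove Theorem~\ref{hermitian-theorem}(ii) by conditioning on the other points and then lowering ranks. The following lemma is the last step of that reduction. Its proof uses the maximum principle, as in Thorin's proof of the Riesz interpolation theorem.

\begin{lemma}
\label{lines-lemma}
If $K_2,\dots,K_k$ have rank at most $1$, then the kernels are partitionable.
\end{lemma}

\begin{proof}
Work again in the setting of Section~\ref{dilation-section}, and let $F=\sum_if_i$ be nonnegative. By \eqref{wedge-formula},
\[
\Phi(z):=\sum_\pi e^{-zF(\pi)}\det M_\pi=\tau\big(e^{-zf_1}\psi_1,\dots,e^{-zf_k}\psi_k\big).
\]
The first expression shows that $\Phi$ is entire and is bounded on the half-plane $\re z\ge0$. For imaginary $z$, all arguments of $\tau$ are unit vectors, and all but the first have degree at most $1$. The inequalities of Hadamard and Cauchy--Schwarz then give $|\Phi(z)|\le1$. By the Phragm\'en--Lindel\"of principle, $|\Phi|\le1$ on the whole half-plane. Since $\Phi(0)=1$, it follows that $\overline F=-\re\Phi'(0)\ge0$. Now apply Lemma~\ref{duality-lemma}.
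\end{proof}

\begin{proof}[Proof of Theorem~\ref{hermitian-theorem}(ii)]
Use induction on $|E|$, and for fixed $|E|$ on $\sum_i\rk K_i$. There is nothing to prove when $E$ is empty or $k=1$.

\vskip.1in
\noindent
{\sf Case 1.} Some point $x$ is not crowded.

Renumber so that $K_i(x,x)=0$ for $i\ge3$. These $K_i$ are positive semidefinite, so their rows and columns at $x$ vanish. Let $K_i'$ be the restriction of $K_i$ to $E\setminus\{x\}$. Put $q=K_1(x,x)$, and let $b$ be the rest of the column of $K_1$ at $x$. The corresponding data for $K_2$ are $1-q$ and $-b$.

Suppose $q>0$. Condition $\PP^{K_1}$ to contain $x$ and $\PP^{K_2}$ to avoid $x$. Both events have probability $q$. Taking Schur complements in \eqref{row-formula}, one finds that the conditioned measures on $E\setminus\{x\}$ have kernels
\[
K_1'-q^{-1}bb^*\qquad\text{and}\qquad K_2'+q^{-1}bb^* .
\]
Together with $K_3',\dots,K_k'$, these are Hermitian kernels with sum $I$. Conditioning preserves null events, so it creates no new crowded points. By induction there is a random partition of $E\setminus\{x\}$ with these marginals, and we add $x$ to its first block.

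If $q<1$, do the same with the indices $1$ and $2$ exchanged. The mixture of the two constructions, with weights $q$ and $1-q$, has the required marginals.

\vskip.1in
\noindent
{\sf Case 2.} Every point is crowded, so that $|E|\le3$.

If at most one kernel has rank greater than $1$, apply Lemma~\ref{lines-lemma}. Otherwise two of them, say $K_1$ and $K_2$, have rank at least $2$. Since $|E|\le3$, their ranges share a vector $v\ne0$. The matrices
\[
K_1+tvv^*,\quad K_2-tvv^*,\quad K_3,\ \dots,\ K_k
\]
have sum $I$, and they are all positive semidefinite for $t$ in a maximal closed interval $[t_-,t_+]$ with $t_-<0<t_+$. At each endpoint, one rank has dropped and no rank has increased. The hypothesis on crowded points holds there because $|E|\le3$, so both endpoint families are partitionable by induction.

Every minor of a matrix is affine along a direction of rank one. Hence all $k$ determinantal measures are affine functions of $t$, and a mixture of the two endpoint partitions works for $t=0$.
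\end{proof}

\section{Further questions}
\label{questions-section}

\subsection{Other moduli}
The proof of Corollary~\ref{mod-three-cor} needed only two-valued functions, because the affine plane over $\Z/3\Z$ has just four parallel classes. For larger moduli that argument is unavailable. This gives a test case for Question~\ref{lyons-question}.

\begin{question}
Does Corollary~\ref{mod-three-cor} hold for labels in every finite abelian group?
\end{question}

\subsection{Quaternionic kernels}
Kassel and L\'evy \cite{KL} study determinantal measures over the quaternions as well as over $\R$ and $\C$. Our proof of Proposition~\ref{variance-prop} depends on the exterior algebra, and does not apply to that case.

\begin{question}
Can self-adjoint quaternionic kernels with sum $I$ have a two-valued obstruction?
\end{question}

\begin{thebibliography}{BOO00}

\bibitem[BBL09]{BBL}
J. Borcea, P. Br\"and\'en and T. M. Liggett, \emph{Negative dependence and the geometry of polynomials}, J. Amer. Math. Soc. \textbf{22} (2009), 521--567.

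\bibitem[BOO00]{BOO}
A. Borodin, A. Okounkov and G. Olshanski, \emph{Asymptotics of Plancherel measures for symmetric groups}, J. Amer. Math. Soc. \textbf{13} (2000), 481--515.

\bibitem[CK04]{CK}
P. G. Casazza and G. Kutyniok, \emph{Frames of subspaces}, Contemp. Math. \textbf{345} (2004), 87--113.

\bibitem[Gom69]{Gomory}
R. E. Gomory, \emph{Some polyhedra related to combinatorial problems}, Linear Algebra Appl. \textbf{2} (1969), 451--558.

\bibitem[GPT10]{GPT}
J. Gouveia, P. A. Parrilo and R. R. Thomas, \emph{Theta bodies for polynomial ideals}, SIAM J. Optim. \textbf{20} (2010), 2097--2118.

\bibitem[KL22]{KL}
A. Kassel and T. L\'evy, \emph{Determinantal probability measures on Grassmannians}, Ann. Inst. Henri Poincar\'e D \textbf{9} (2022), 659--732.

\bibitem[Lyo03]{Lyons}
R. Lyons, \emph{Determinantal probability measures}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{98} (2003), 167--212.

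\bibitem[Lyo14]{LyonsICM}
R. Lyons, \emph{Determinantal probability: basic properties and conjectures}, Proceedings of the International Congress of Mathematicians (Seoul, 2014), Vol. IV, 137--161.

\bibitem[Lyt13]{Lytvynov}
E. Lytvynov, \emph{Determinantal point processes with $J$-Hermitian correlation kernels}, Ann. Probab. \textbf{41} (2013), 2513--2543.

\bibitem[Sos00]{Soshnikov}
A. Soshnikov, \emph{Determinantal random point fields}, Russian Math. Surveys \textbf{55} (2000), 923--975.

\end{thebibliography}

\end{document}
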